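\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

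\title{Lengths and Cartier indices of log canonical Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Fujino--Ishitsuka conjecture on the ascending chain condition for lengths, in every dimension and with DCC real coefficients, in the case of Fano pairs that have a zero-dimensional lc center. The main step is a bound for Cartier indices in terms of the length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties are defined over $\Cc$.

An \emph{lc Fano pair} is a projective lc pair $(X,B)$ such that $-(K_X+B)$ is ample. Its \emph{length}, or pseudoindex, is
$$\ell(X,B):=\inf\{-(K_X+B)\cdot C\mid C\subseteq X\text{ is an irreducible curve}\}.$$
In Picard number one this is the length of the unique extremal ray. Log canonical thresholds and Fano indices satisfy the ascending chain condition (ACC) by \cite{HMX14}. Fujino and Ishitsuka conjectured that lengths do as well. We state the conjecture with a boundary, as in \cite{May14}, and allow real coefficients.

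\begin{conj}[\cite{FI13}]\label{conj:FI}
Let $d$ be a positive integer and $\Gamma\subseteq[0,1]$ a DCC set. The lengths of $\Qq$-factorial lc Fano pairs $(X,B)$ of dimension $d$ and Picard number one, with coefficients in $\Gamma$, satisfy the ACC.
\end{conj}

If the log discrepancies are bounded away from zero, then the varieties are bounded by \cite{Bir21}, so the difficulty lies in unbounded families. We do not settle Conjecture \ref{conj:FI} in full. We prove it in every dimension for pairs with a zero-dimensional lc center, and more generally when such a center can be created by a second boundary whose degree is not too large.

\begin{thm}\label{thm:ACC}
Let $d$ be a positive integer, $c$ a positive real number, and $\Gamma\subseteq[0,1]$ a DCC set. Then there is an ACC set $\mathcal{L}$, depending only on $d,c$ and $\Gamma$, with the following property.

Assume that $(X,B)$ and $(X,B^+)$ are lc Fano pairs such that
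\begin{itemize}
\item $X$ is $\Qq$-factorial of dimension $d$ and Picard number one,
\item the coefficients of $B$ and $B^+$ lie in $\Gamma$,
\item $(X,B^+)$ has a zero-dimensional lc center, and
\item $-(K_X+B^+)+c(K_X+B)$ is nef.
\end{itemize}
Then $\ell(X,B)\in\mathcal{L}$. In particular, taking $B^+=B$ and $c=1$, Conjecture \ref{conj:FI} holds for pairs with a zero-dimensional lc center.
\end{thm}

\begin{cor}\label{cor:CY}
Conjecture \ref{conj:FI} holds for the pairs $(X,B)$ such that $X$ carries an lc pair $(X,\Theta)$ with coefficients in $\Gamma$, with $K_X+\Theta\equiv0$, and with each component of $\Theta$ missing some zero-dimensional lc center of $(X,\Theta)$. In particular, it holds when $X$ is toric, whether or not $B$ is torus-invariant.
\end{cor}

For $B=0$, Conjecture \ref{conj:FI} was proved by Fujino and Ishitsuka \cite{FI13} when $X$ is toric, and by Mayanskiy \cite{May14} when $d=2$. Fujino, Jovinelly, Lehmann and Riedl \cite{FJLR26} treat the largest lengths, those greater than $d$, and characterize projective space in these terms.

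\medskip

The same method bounds Cartier indices, with no assumption on the Picard number or on $\Qq$-factoriality.

\begin{thm}\label{thm:index}
Let $d$ be a positive integer, $\epsilon$ a positive real number, and $\Gamma\subseteq[0,1]\cap\Qq$ a finite set. Then there is a positive integer $N$, depending only on $d,\epsilon$ and $\Gamma$, with the following property.

Assume that $(X,B)$ is an lc Fano pair of dimension $d$ such that
\begin{itemize}
\item the coefficients of $B$ lie in $\Gamma$,
\item $(X,B)$ has a zero-dimensional lc center, and
\item $\ell(X,B)\ge\epsilon$.
\end{itemize}
Then $N(K_X+B)$ is Cartier.
\end{thm}

Conversely, if $N(K_X+B)$ is Cartier, then $\ell(X,B)\ge\frac1N$. The pairs in Theorem \ref{thm:index} are not bounded, and neither of the last two hypotheses can be dropped; see Remark \ref{rem:examples}.

Theorems \ref{thm:ACC} and \ref{thm:index} rest on the next result, which says that Cartier indices are controlled by the minimal lc center. We call an lc pair \emph{strictly $\delta$-lc} if each of its log discrepancies is either zero or at least $\delta$.

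\begin{thm}\label{thm:propagation}
Let $d$ be a positive integer and $\epsilon,\delta$ positive real numbers. Then there is a positive integer $N$, depending only on $d,\epsilon$ and $\delta$, with the following property.

Assume that $(X,B)$ is an lc Fano pair of dimension $d$ such that
\begin{itemize}
\item $(X,B)$ is strictly $\delta$-lc and not klt, with minimal lc center $Z$, and
\item $\ell(X,B)\ge\epsilon$.
\end{itemize}
If $D$ is a $\Qq$-Cartier Weil divisor that is Cartier at every point of $Z$, then $ND$ is Cartier on $X$.
\end{thm}

To prove Theorem \ref{thm:propagation} we run an MMP in which every contracted curve meets the non-klt locus. At a point of large index we cut down lc centers inside a fiber of a contraction, in the manner of Angehrn and Siu \cite{AS95}. The connectedness theorem prevents the process from ending at that point. This gives a second point, reached substantially earlier by the MMP, whose index controls the first. We relate Cartier indices to singularities of linear systems through local volumes, an idea taken from \cite{XZ21,HQZ25}. Real coefficients are treated with the uniform rational polytopes of \cite{Nak16,HLS19}.

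We use the index theorem of the recent preprint \cite{OAI26} only in Lemma \ref{lem:localindex}. It is not needed for Theorem \ref{thm:propagation}, nor for any of our results when $X$ is klt.

\medskip

\textit{Structure of the paper.} Section \ref{sec:prelim} contains notation and basic facts on cyclic covers and adjunction. In Section \ref{sec:fiber} we compare indices within a fiber of a contraction. In Section \ref{sec:propagation} we prove Theorem \ref{thm:propagation}. In Section \ref{sec:point} we study pairs with a zero-dimensional lc center, and in Section \ref{sec:ACC} we prove Theorems \ref{thm:ACC} and \ref{thm:index} and Corollary \ref{cor:CY}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pairs}\label{subsec:pairs}
Our terminology follows \cite{KM98,Kol13}. A \emph{pair} $(X,\Delta)$ consists of a normal quasi-projective variety and an $\Rr$-divisor $\Delta\ge0$ such that $K_X+\Delta$ is $\Rr$-Cartier. Coefficients larger than one are allowed. It is a \emph{$\Qq$-pair} if $\Delta$ has rational coefficients. We write $a(E,X,\Delta)$ for the \emph{log} discrepancy. An \emph{lc center} is the center of a divisor of log discrepancy zero, provided that the pair is lc at the generic point of this center. Curves are irreducible and points are closed.

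We use the following facts from \cite{Amb03,Fuj11} without further reference. Let $(X,\Delta)$ be lc of dimension $d$.
\begin{itemize}
\item An intersection of lc centers is a union of lc centers. The minimal lc center through a point $x\in\Nklt(X,\Delta)$ is unique, and it is normal at $x$.
\item If $(X,\Delta)$ is an lc Fano pair, then any two lc centers meet. So, if it is not klt, it has a unique minimal lc center, which is contained in all the others.
\item If $X$ is projective, then the cone theorem holds, and each $(K_X+\Delta)$-negative extremal ray contains a curve $C$ with $-(K_X+\Delta)\cdot C\le2d$.
\end{itemize}

For an ample $\Qq$-divisor $H$ on a normal projective variety $X$ and a prime divisor $E$ over $X$, put
$$\tau(H,E):=\sup\{\ord_EG\mid 0\le G\sim_\Qq H\}.$$

\begin{lem}\label{lem:connected}
Let $(Y,\Delta)$ be a $\Qq$-pair that is klt at $x$, and $\pi:Y\to W$ a contraction whose fiber through $x$ meets $\Nklt(Y,\Delta)$. Let $G\ge0$ be a $\Qq$-Cartier $\Qq$-divisor such that $-(K_Y+\Delta+G)$ is $\pi$-ample. Then $\{x\}$ is not an lc center of $(Y,\Delta+G)$.
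\end{lem}

\begin{proof}
Suppose that it is. Let $A$ be a general very ample divisor through $x$, and put $\Delta':=\Delta+(1-\eta')G+\eta A$ for rational numbers $0<\eta'\ll\eta\ll1$. Then $-(K_Y+\Delta')$ is $\pi$-ample, and $x$ is an isolated point of $\Nklt(Y,\Delta')$. This locus also contains $\Nklt(Y,\Delta)$, so it is disconnected near the fiber through $x$. This contradicts the connectedness theorem \cite[Theorem 17.4]{Kol92}.
\end{proof}

\subsection{Adapted divisors}
Let $D$ be a $\Qq$-Cartier $\Qq$-divisor. Its \emph{index} $\ind_xD$ at $x$ is the least positive integer $m$ such that $mD$ is integral and Cartier near $x$. For a subvariety $V$, we write $\ind_VD$ for the index at the generic point of $V$. It divides $\ind_xD$ for every $x\in V$.

\begin{defn}
A $\Qq$-Cartier $\Qq$-divisor $D$ is \emph{adapted} to a pair $(X,\Delta)$ if $\mult_P\Delta\ge1-\frac1r$ for every prime divisor $P$, where $r$ is the denominator of $\mult_PD$.
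\end{defn}

Every $\Qq$-Cartier Weil divisor is adapted, and so is every $\Qq$-Cartier $\Qq$-divisor supported on $\lf\Delta\rf$. Taking integer multiples and adding principal divisors preserve the property.

Let $D$ be adapted near $x$ and $m:=\ind_xD$. Shrink $X$ so that $mD=\dv(h)$, and let $\rho:\tilde X\to X$ be the normalization of the cover $t^m=h$. This \emph{index one cover} is cyclic of degree $m$, it has a single point $\tilde x$ over $x$, and it is \'etale outside $\Supp D$. The divisor $\rho^*D$ is Cartier. The ramification index over a prime divisor $P$ is the denominator of $\mult_PD$. Hence
$$\rho^*(K_X+\Delta)=K_{\tilde X}+\tilde\Delta\quad\text{with}\quad\tilde\Delta\ge0.$$

\begin{lem}\label{lem:singdiv}
Let $(V,\Delta)$ be a projective $\Qq$-pair of dimension $n$ that is klt at $x$, and let $D$ be adapted near $x$. If $A$ is an ample $\Qq$-divisor with $A^n>n^n/\ind_xD$, then there is $0\le G\sim_\Qq A$ such that $(V,\Delta+G)$ is not klt at $x$.
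\end{lem}

\begin{proof}
The local volume of an $n$-dimensional klt singularity is at most $n^n$ by \cite{LX19}. It is multiplied by the degree under a finite crepant Galois cover of klt germs by \cite[Theorem 1.3]{XZ21}. Applying this to the index one cover, we find a valuation $v$ centered at $x$, with log discrepancy $a(v)$, such that $a(v)^n\vol(v)<A^n$. For large and divisible $k$, the colength of the ideal $\{v\ge k\,a(v)\}$ is then smaller than $h^0(V,kA)$. So there is $G_k\in|kA|$ with $v(G_k)\ge k\,a(v)$, and we take $G:=G_k/k$.
\end{proof}

\begin{lem}\label{lem:restrictindex}
Let $(X,\Delta)$ be lc at $x$, and let $V$ be the minimal lc center through $x$. Let $D$ be adapted near $x$, with $V\not\subseteq\Supp D$. Then $\ind_xD=\ind_x(D|_V)$.
\end{lem}

\begin{proof}
The right side divides the left. After replacing $D$ by a multiple, we may assume that $D|_V=\dv(g)$ near $x$, and we must show that $m:=\ind_xD$ is one. Write $mD=\dv(h)$. Since $V$ is normal at $x$, we have $h|_V=ug^m$ for a unit $u$ of $\Oo_{V,x}$. Dividing $h$ by a lift of $u$, we may assume that $h|_V=g^m$.

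The index one cover is then \'etale and totally split over the generic point of $V$. So the preimage of $V$ has $m$ components. They are lc centers of $(\tilde X,\tilde\Delta)$, and all of them contain $\tilde x$. If $m>1$, the intersection of two of them contains a smaller lc center through $\tilde x$. Its image is an lc center through $x$ properly contained in $V$, a contradiction.
\end{proof}

\subsection{Adjunction}
Let $(X,\Delta)$ be a $\Qq$-pair, $V$ an lc center, and $\nu:V^\nu\to V$ the normalization. Let $P$ be a prime divisor on a normal birational model $V'$ of $V^\nu$, and let $T$ be a divisor over $X$ with log discrepancy zero and center $V$. Choose a log resolution on which $T$ appears and $g:T\to V'$ is a morphism. Define $\Delta_T$ by adjunction from the crepant pullback of $K_X+\Delta$, and put
\begin{align*}
\alpha_{P,T}&:=\sup\{t\mid(T,\Delta_T+tg^*P)\text{ is sub-lc over the generic point of }P\},\\
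\alpha_P&:=\inf_T\alpha_{P,T}.
\end{align*}

\begin{thm}[{\cite[Theorem 1.1 and Definition 2.1]{FH23}}]\label{thm:FH}
There is a generalized pair structure $\nu^*(K_X+\Delta)=K_{V^\nu}+B_V+M_V$, with rational coefficients and $B_V\ge0$, whose generalized log discrepancy along each $P$ is $\alpha_P$. The image of its generalized non-klt locus is the set of points of $V$ that lie in the non-lc locus of $(X,\Delta)$ or on an lc center not containing $V$.
\end{thm}

\begin{lem}\label{lem:alpha}
Let $P$ be a prime divisor on $V^\nu$. Let $D$ be adapted to $(X,\Delta)$ near the generic point of $\nu(P)$, with $V\not\subseteq\Supp D$. If $\mult_P\nu^*D$ has denominator $r$, then $\alpha_P\le\frac1r$.
\end{lem}

\begin{proof}
Take the index one cover at a general point of $\nu(P)$, and a component $\tilde V$ of the preimage of $V$. It is an lc center of $(\tilde X,\tilde\Delta)$. Let $\tilde P\subseteq\tilde V^\nu$ be a prime divisor over $P$, with ramification index $e$. Since $\rho^*D$ is Cartier, $r$ divides $e$.

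Each divisor $\tilde T$ with log discrepancy zero and center $\tilde V$ lies over such a divisor $T$ with center $V$. The induced map $(\tilde T,\tilde\Delta_{\tilde T})\dashrightarrow(T,\Delta_T)$ is generically finite and crepant. Crepant pullback preserves the sub-lc property, so $e\,\alpha_{P,T}\le\alpha_{\tilde P,\tilde T}$. Thus $e\,\alpha_P\le\alpha_{\tilde P}$. Finally, $\alpha_{\tilde P}\le1$ because $B_{\tilde V}\ge0$ by Theorem \ref{thm:FH}.
\end{proof}

\begin{lem}\label{lem:adjunction}
Assume that $V$ is projective, and let $A$ be an ample $\Qq$-divisor on $V^\nu$. Then there is a $\Qq$-pair $(V^\nu,\Delta_V)$ such that
\begin{enumerate}
\item $K_{V^\nu}+\Delta_V\sim_\Qq\nu^*(K_X+\Delta)+A$,
\item $a(P,V^\nu,\Delta_V)\le\alpha_P$ for every prime divisor $P$ over $V^\nu$,
\item $(V^\nu,\Delta_V)$ is klt over $x\in V$ whenever $(X,\Delta)$ is lc at $x$ and $V$ is the minimal lc center through $x$,
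\item if $D$ is adapted on an open set $U\subseteq X$ and $\Supp D$ does not contain $V\cap U$, then $\nu^*D$ is adapted to $(V^\nu,\Delta_V)$ on $\nu^{-1}(U)$, and
\item if $L\ge0$ is a $\Qq$-Cartier $\Qq$-divisor supported on $\lf\Delta\rf$ and $V\not\subseteq\Supp L$, then $\nu^*L$ is supported on $\lf\Delta_V\rf$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p:V'\to V^\nu$ be a log resolution to which the nef part descends, and write $K_{V'}+B'+M'=p^*\nu^*(K_X+\Delta)$. As $M'+p^*A$ is nef and big, there is $G\ge0$ such that $M'+p^*A\sim_\Qq A_k+G/k$ with $A_k$ ample for all large $k$. Take $k\gg0$ and $A_k\ge0$ general, and put $\Delta_V:=p_*(B'+A_k+G/k)$. Then (1) and (2) hold, and $(V^\nu,\Delta_V)$ is klt wherever the generalized pair is. So (3) follows from Theorem \ref{thm:FH}. Item (4) follows from (2) and Lemma \ref{lem:alpha}. For (5), apply (4) to $L/k$ for every positive integer $k$.
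\end{proof}

\subsection{Boundedness results}
We use the boundedness of $\delta$-lc Fano pairs \cite[Theorem 1.1]{Bir21}, and the ACC for lc thresholds and the global ACC \cite[Theorems 1.1 and 1.5]{HM14}. We also need the following three statements.

\begin{thm}[{\cite[Theorem 1.1]{Bir23}}]\label{thm:polarized}
For each $n$ there is an integer $m>0$ with the following property. If $X$ is a projective $\frac12$-lc variety of dimension $n$, and $N$ is a nef and big Weil divisor with $N-K_X$ pseudo-effective, then $|mN|$ defines a birational map.
\end{thm}

\begin{thm}[{\cite[Corollary 1.10]{HMX14}}]\label{thm:fanoindex}
The Fano indices of lc Fano pairs of fixed dimension, with coefficients in a fixed DCC set, satisfy the ACC. Here the Fano index is the largest real number $r$ such that $-(K_X+B)\sim_\Rr rA$ for a Cartier divisor $A$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.6]{HLS19}}]\label{thm:polytope}
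Let $d$ be a positive integer and $\Gamma'\subseteq[0,1]$ a finite set. Then there is a finite set $\Gamma''\subseteq[0,1]\cap\Qq$ with the following property. If $(X,B)$ is lc of dimension $d$ with coefficients in $\Gamma'$, then $B=\sum a_iB_i$, where $a_i>0$, $\sum a_i=1$, and each $(X,B_i)$ is lc with coefficients in $\Gamma''$.
\end{thm}

\section{Indices along a fiber}\label{sec:fiber}

\subsection{A lower bound for volumes}

\begin{lem}\label{lem:volume}
Let $n$ be a positive integer and $\epsilon>0$. Then there is $v=v(n,\epsilon)>0$ with the following property.

Assume that $(V,\Delta)$ is a projective $\Qq$-pair of dimension $n$ and $L$ is an ample $\Qq$-divisor such that
\begin{itemize}
\item $-(K_V+\Delta)$ is nef,
\item $L$ is supported on $\lf\Delta\rf$, and
\item $L\cdot C\ge\epsilon$ for all curves $C$ meeting some nonempty open set.
\end{itemize}
Then $L^n\ge v$.
\end{lem}

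\begin{proof}
Let $p:V'\to V$ be a log resolution of $(V,\Delta)$, and put $L':=p^*L$ and $k:=\lceil2n/\epsilon\rceil+1$.

Suppose that $K_{V'}+(k-1)L'$ is not pseudo-effective. By \cite{BDPP13}, it is negative on a covering family of curves $C_t$. By \cite[Theorem 5]{MM86}, a general point of $V'$ then lies on a rational curve $C$ with
$$L'\cdot C\le2n\frac{L'\cdot C_t}{-K_{V'}\cdot C_t}<\frac{2n}{k-1}\le\epsilon,$$
a contradiction. Hence $K_{V'}+kL'$ is big.

Put $\Theta:=\frac12(\lceil2kL'\rceil-2kL')$ and
$$N:=2K_{V'}+\lceil2kL'\rceil=2(K_{V'}+\Theta+kL').$$
This is a big integral divisor. For a general $0\le A\sim_\Qq kL'$, the pair $(V',\Theta+A)$ is $\frac12$-lc. By \cite{BCHM10}, it has a $\Qq$-factorial minimal model $V''$, which is again $\frac12$-lc. The transform $N''$ of $N$ is nef and big, and $N''-K_{V''}$ is the pushforward of the big divisor $K_{V'}+2\Theta+2kL'$. So $\vol(N)\ge m^{-n}$ by Theorem \ref{thm:polarized}.

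On the other hand, $p_*\Theta\le\Delta$. Therefore
\[
\vol(N)\le\vol\big(2(K_V+\Delta+kL)\big)\le(2k)^nL^n.\qedhere
\]
\end{proof}

\subsection{Cutting down lc centers}

\begin{prop}\label{prop:fiber}
Let $n$ be a positive integer, $\epsilon$ a positive real number, and $\lambda$ a positive rational number. Then there is a positive integer $N_1=N_1(n,\epsilon,\lambda)$ with the following property.

Assume that $(Y,\Delta)$ is a $\Qq$-pair of dimension at most $n$, $\pi:Y\to W$ is a contraction, $x\in Y$ is a point, and $U$ is an open neighborhood of $x$, such that
\begin{itemize}
\item $(Y,\Delta)$ is klt at $x$, and the fiber $Y_x$ through $x$ has positive dimension,
\item $-(K_Y+\Delta)\equiv_W\lambda L$, where $L\ge0$ is a $\pi$-ample $\Qq$-divisor supported on $\lf\Delta\rf$, and
\item $L\cdot C\ge\epsilon$ for every curve $C\subseteq Y_x$ meeting $U$.
\end{itemize}
Let $D$ be adapted near $x$. Then there are a subvariety $R$ with $x\in R\subseteq Y_x$, and a curve $C\subseteq R$ meeting $U$, such that
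$$\ind_xD\ \text{ divides }\ N_1\ind_RD\qquad\text{and}\qquad L\cdot C\le N_1.$$
\end{prop}

\begin{proof}
We use induction on $n$, and may assume that $\dim Y=n$. We first show that either the conclusion holds with $R=Y$, or there is a $\Qq$-Cartier $\Qq$-divisor $G\ge0$ such that
\begin{itemize}
\item[$(*)$] $G\equiv_W\mu L$ with $0\le\mu\le\lambda/4$, the pair $(Y,\Delta+G)$ is lc but not klt at $x$, and its minimal lc center $V$ through $x$ lies in $Y_x$.
\end{itemize}

Suppose that $\dim W>0$. Let $A_1,\dots,A_{n+1}$ be general very ample divisors through $\pi(x)$, and put $G:=t\sum\pi^*A_j$, where $t$ is the lc threshold at $x$. By \cite[Theorem 18.22]{Kol92}, we have $t(n+1)\le n$, so $t<1$. By Bertini's theorem, the non-klt locus of $(Y,\Delta+G)$ near $x$ lies in $Y_x$. This gives $(*)$.

Suppose that $W$ is a point. Then $L^n\ge v$ by Lemma \ref{lem:volume}. If $\ind_xD>(4n/\lambda)^n/v$, apply Lemma \ref{lem:singdiv} to $\frac\lambda4L$ and multiply the resulting divisor by its lc threshold at $x$. This gives $(*)$. Otherwise $\ind_xD$ is bounded, and we take $R:=Y$. A general complete intersection curve $C'$ lies in the smooth locus and satisfies $-K_Y\cdot C'\ge\lambda L\cdot C'$. By \cite[Theorem 5]{MM86}, each point of $C'\cap U$ lies on a curve $C$ with $L\cdot C\le2n/\lambda$, as required.

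Now assume $(*)$. Since $L$ is effective and $\pi$-ample, $Y_x$ meets $\Supp L\subseteq\Nklt(Y,\Delta)$. So $\dim V>0$ by Lemma \ref{lem:connected}. In particular, $(*)$ cannot occur if $n=1$.

Put $m:=\ind_VD$. Near $x$, choose $D'$ differing from $mD$ by a principal divisor, with $V\not\subseteq\Supp D'$. Note that $x\notin\Supp L$. Apply Lemma \ref{lem:adjunction} to $(Y,\Delta+G)$ with $A:=(\frac\lambda2-\mu)\nu^*L$. We get a pair $(V^\nu,\Delta_V)$ with
$$-(K_{V^\nu}+\Delta_V)\equiv\tfrac\lambda2\,\nu^*L.$$
The map $\nu$ is an isomorphism over $x$. The pair is klt at $x$, the divisor $\nu^*L$ is supported on $\lf\Delta_V\rf$, and $\nu^*D'$ is adapted near $x$. Curves meeting $\nu^{-1}(U)$ have $\nu^*L$-degree at least $\epsilon$.

By induction, with $N':=N_1(n-1,\epsilon,\lambda/2)$, we obtain a subvariety and a curve in $V^\nu$. Let $R$ and $C$ be their images. Then $C$ meets $U$ and $L\cdot C\le N'$. By Lemma \ref{lem:restrictindex}, and since restriction can only replace an index by one of its divisors, $\ind_xD'$ divides $N'\ind_RD'$. As $x\in R\subseteq V$, we have $\ind_xD=m\ind_xD'$ and $\ind_RD=m\ind_RD'$. So $\ind_xD$ divides $N'\ind_RD$.
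\end{proof}

\section{Proof of Theorem \ref{thm:propagation}}\label{sec:propagation}

\subsection{From the non-klt locus to the whole variety}
The pair in the next proposition need not be lc.

\begin{prop}\label{prop:nklt}
Let $d$ be a positive integer and $\epsilon,\tau$ positive real numbers. Then there is a positive integer $N_2=N_2(d,\epsilon,\tau)$ with the following property.

Assume that $(X,\Delta)$ is a projective $\Qq$-pair of dimension at most $d$ such that
\begin{itemize}
\item $H:=-(K_X+\Delta)$ is ample, and $H\cdot C\ge\epsilon$ for every curve $C$, and
\item there is a prime divisor $E$ over $X$ with $a(E,X,\Delta)\le0$ and $\tau(H,E)\le\tau$.
\end{itemize}
If $D$ is adapted to $(X,\Delta)$ and Cartier at every point of $\Nklt(X,\Delta)$, then $N_2D$ is Cartier.
\end{prop}

\begin{proof}
\textbf{Step 1.} We modify $X$ over the non-klt locus.

Let $\tilde Y\to X$ be a log resolution on which $E$ appears. Write the crepant pullback of $\Delta$ as $\tilde\Theta+\tilde F-\tilde G$, where $\tilde\Theta$ is the part with coefficients in $(0,1)$, $\tilde F$ is the part with coefficients at least one, and $\tilde G\ge0$ is exceptional. Let $f:Y_0\to X$ be the log canonical model of the klt pair $(\tilde Y,\tilde\Theta)$ over $X$, which exists by \cite{BCHM10}. Denote the transforms of these divisors by $\Theta_0,F_0,G_0$.

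The divisor $G_0-F_0$ is $f$-ample, and $f_*(F_0-G_0)\ge0$. By the negativity lemma, $F_0-G_0\ge0$, so $G_0=0$. Thus, with $H_0:=f^*H$,
$$K_{Y_0}+\Theta_0+F_0=-H_0,$$
and $-F_0$ is $f$-ample. Over $U_0:=X\setminus\Nklt(X,\Delta)$ we have $F_0=0$, so $f$ is an isomorphism there. Moreover,
\begin{equation}\label{eq:ordE}
\ord_EF_0=a(E,Y_0,\Theta_0)-a(E,X,\Delta)\ge a(E,\tilde Y,\tilde\Theta)=1.
\end{equation}

\textbf{Step 2.} We run an MMP.

The divisor $K_{Y_0}+\Theta_0=-H_0-F_0$ is not pseudo-effective. Choose an integer $\sigma\gg0$ such that $A:=\sigma H_0-F_0$ and $K_{Y_0}+\Theta_0+A$ are ample. By \cite[Theorem 1.7]{HH20}, which does not require $\Qq$-factoriality, there is a $(K_{Y_0}+\Theta_0)$-MMP with scaling of $A$,
$$Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_r,$$
with extremal contractions $\pi_i:Y_i\to W_i$, where $\pi_r$ is a Mori fiber space. Let $\Theta_i,F_i,H_i$ be the transforms on $Y_i$. Both $H_i+F_i$ and $\sigma H_i-F_i$ are $\Qq$-Cartier, hence so are $H_i$ and $F_i$.

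Let $t_0\ge\dots\ge t_r>0$ be the scaling numbers, which are rational, and put $s_i:=(t_i\sigma-1)/(1+t_i)$. Then $s_0\ge\dots\ge s_r$, and $s_iH_i-F_i$ is nef and numerically trivial over $W_i$.

The MMP is non-positive for $s_rH_0-F_0$, so this divisor is pseudo-effective. Hence $sH_0-F_0$ is big for every $s>s_r$. By \eqref{eq:ordE}, we get $s\tau\ge1$. Thus
\begin{equation}\label{eq:lower}
s_i\ge s_r\ge1/\tau\quad\text{for all }i.
\end{equation}
Since $-(K_{Y_i}+\Theta_i)\equiv_{W_i}(1+s_i)H_i$, both $H_i$ and $F_i$ are $\pi_i$-ample.

Define $U_{i+1}:=U_i\setminus\Exc(\pi_i)$, where $\Exc(\pi_r):=Y_r$. We regard $U_i$ as a common open subset of $X,Y_0,\dots,Y_i$. For $x\in U_i\setminus U_{i+1}$, put $s(x):=s_i$.

Let $C\subseteq Y_i$ be a curve meeting $U_i$, and let $j\le i$. Let $M_j$ be a nef divisor on $Y_j$ whose transform $M_i$ is $\Qq$-Cartier. On the normalized graph of $Y_j\dashrightarrow Y_i$, the pullback of $M_i$ minus that of $M_j$ is effective by the negativity lemma, and it vanishes over $U_i$. So, if $C_j$ is the transform of $C$,
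\begin{equation}\label{eq:monotone}
M_i\cdot C\ge M_j\cdot C_j.
\end{equation}
Taking $M_0=H_0$ shows that $H_i\cdot C\ge\epsilon$.

Now let $x\in U_i\setminus U_{i+1}$. By \cite[Theorem 1]{Kaw91}, a component of $\Exc(\pi_i)$ through $x$ is covered by contracted curves $C$ with $-(K_{Y_i}+\Theta_i)\cdot C\le2d$. Some of them meet $U_i$, so $(1+s_i)\epsilon\le2d$. Together with \eqref{eq:lower}, this gives
\begin{equation}\label{eq:range}
1/\tau\le s(x)\le2d/\epsilon\quad\text{for all }x\in U_0.
\end{equation}

\textbf{Step 3.} Put $N_1:=N_1(d,\epsilon,1)$. We claim that for each $x\in U_0$ there is $x'\in X$ such that $\ind_xD$ divides $N_1\ind_{x'}D$, and either $x'\notin U_0$ or
\begin{equation}\label{eq:jump}
s(x')\ge(1+\epsilon/N_1)\,s(x).
\end{equation}

Let $x\in U_i\setminus U_{i+1}$. Apply Proposition \ref{prop:fiber} to $(Y_i,\Theta_i+F_i)$, $\pi_i$ and $U_i$, with $L:=F_i/s_i\equiv_{W_i}H_i$. We get a subvariety $R\ni x$ and a contracted curve $C\subseteq R$ meeting $U_i$, with $H_i\cdot C\le N_1$. Let $\bar C\subseteq\bar R\subseteq X$ be their transforms. For every $x'\in\bar C$, the index $\ind_{\bar R}D$ divides $\ind_{x'}D$, so $\ind_xD$ divides $N_1\ind_{x'}D$. This proves the claim if $\bar C\not\subseteq U_0$.

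Otherwise let $j$ be the largest integer with $\bar C\subseteq U_j$. Then $j\le i$, because $\pi_i$ contracts $C$. Choose $x'\in\bar C\setminus U_{j+1}$, so that $s(x')=s_j$. As $\bar C\subseteq U_j$, we have $F_j\cdot\bar C=0$ and $H_j\cdot\bar C=H\cdot\bar C$. By \eqref{eq:monotone},
$$(s_j-s_i)N_1\ge(s_j-s_i)H_i\cdot C=(s_jH_i-F_i)\cdot C\ge(s_jH_j-F_j)\cdot\bar C\ge s_j\epsilon.$$
Since $s_j\ge s_i$, this gives \eqref{eq:jump}.

\textbf{Step 4.} Let $k$ be a positive integer with $(1+\epsilon/N_1)^k>2d\tau/\epsilon$. Start at any $x\in U_0$ and apply the claim repeatedly. By \eqref{eq:range} and \eqref{eq:jump}, we reach $\Nklt(X,\Delta)$ in at most $k$ steps, and there $D$ has index one. So $\ind_xD$ divides $N_2:=N_1^k$.
\end{proof}

\subsection{Lc places with bounded threshold}

\begin{lem}\label{lem:tau}
Let $d$ be a positive integer and $\delta>0$. Then there is $\tau_0=\tau_0(d,\delta)$ with the following property.

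Assume that $(S,B_S)$ is a projective, dlt, strictly $\delta$-lc $\Qq$-pair of dimension at most $d$, that $\lf B_S\rf\ne0$, and that $H_S:=-(K_S+B_S)$ is semiample. Then $\lf B_S\rf$ has a component $E$ such that $\mult_EG\le\tau_0$ for all $0\le G\sim_\Qq H_S$.
\end{lem}

\begin{proof}
We may assume that $\delta\le\frac12$ and, after a small dlt modification, that $S$ is $\Qq$-factorial. The pair $(S,B_S)$ is simple normal crossing at the generic point of each lc center. So $\lf B_S\rf$ has order at least one along every lc place, and $(S,\{B_S\})$ is $\delta$-lc. The same holds for $(S,\{B_S\}+A)$, where $0\le A\sim_\Qq H_S$ is general.

Since $K_S+\{B_S\}+A\sim_\Qq-\lf B_S\rf$ is not pseudo-effective, an MMP for this divisor ends with a Mori fiber space $S'\to T$ by \cite{BCHM10}. We denote transforms on $S'$ by primes. Some component $E$ of $\lf B_S\rf$ has transform $E'$ dominating $T$. A general fiber $F$ is a $\delta$-lc Fano variety. By \cite[Theorem 1.1]{Bir21}, it has a very ample divisor $A_F$ such that the curve class $\gamma:=A_F^{\dim F-1}$ satisfies $-K_F\cdot\gamma\le\tau_0$, where $\tau_0$ depends only on $d$ and $\delta$. As $E'\cdot\gamma\ge1$, every $0\le G\sim_\Qq H_S$ satisfies
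\[
\mult_EG\le G'\cdot\gamma=-(K_{S'}+B_S')\cdot\gamma\le\tau_0.\qedhere
\]
\end{proof}

\subsection{Induction on lc centers}

\begin{proof}[Proof of Theorem \ref{thm:propagation}]
We first reduce to rational coefficients. Consider the smallest rational affine space of divisors containing $B$. All its members near $B$ define lc Fano pairs with the same lc places as $(X,B)$. Write $2B'=B+B''$, where $B'$ and $B''$ are such members and $B'$ is rational. Then $(X,B')$ is strictly $\frac\delta2$-lc and has length at least $\frac\epsilon2$. So we may assume that $B$ is rational. Put $H:=-(K_X+B)$.

Let $W\ne Z$ be an lc center, or let $W=X$. Then $Z\subsetneq W$. Suppose that $D$ is Cartier along all lc centers properly contained in $W$. We show that $N_2D$ is Cartier along $W$, where $N_2:=N_2(d,\epsilon/2,\tau_0)$. The theorem then follows by induction on $\dim W$, with $N:=N_2^d$.

Let $(Y,B_Y)\to(X,B)$ be a dlt modification. If $W=X$, Lemma \ref{lem:tau} applied to $(Y,B_Y)$ gives an lc place $E$ with $\tau(H,E)\le\tau_0$, and we conclude by Proposition \ref{prop:nklt}.

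Now let $W$ be an lc center. Since $D$ is Cartier at the generic point of $W$, we may assume that $W\not\subseteq\Supp D$. Lemma \ref{lem:adjunction} gives a pair $(W^\nu,\Delta_W)$ with
$$-(K_{W^\nu}+\Delta_W)\sim_\Qq\tfrac12\nu^*H,$$
to which $\nu^*D$ is adapted. Its non-klt locus maps into the union of the lc centers properly contained in $W$. So $\nu^*D$ is Cartier along this locus.

Let $S$ be minimal among the lc centers of $(Y,B_Y)$ with image $W$. Let $g:S\to W^\nu$ be the induced morphism, and define $K_S+B_S:=(K_Y+B_Y)|_S$. Then $(S,B_S)$ is dlt, and $-(K_S+B_S)\sim_\Qq g^*\nu^*H$ is semiample.

Every log discrepancy of $(S,B_S)$ is a log discrepancy of $(X,B)$. Indeed, realize a given divisor over $S$ on the strict transform of $S$ in a log resolution, and blow it up in that resolution. Hence $(S,B_S)$ is strictly $\delta$-lc. By \cite[Theorem 4.40]{Kol13}, $S$ contains an lc center of $(Y,B_Y)$ mapping into $Z$, so $\lf B_S\rf\ne0$. Let $E$ be the component given by Lemma \ref{lem:tau}.

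By the minimality of $S$, the divisor $E$ does not dominate $W$. So $\ord_E$ restricts on $\Cc(W)$ to $e\cdot\ord_P$, for a prime divisor $P$ over $W^\nu$ and an integer $e\ge1$. Pulling back divisors by $g$ gives $\tau(\nu^*H,P)\le\tau_0$.

Let $T$ be the divisor obtained by blowing up the generic point of $S$, with $T=S$ if $S$ is a divisor. It is an lc place with center $W$. The pair $(Y,B_Y)$ is simple normal crossing at the generic point of $E$. So the preimage of $E$ in $T$ has coefficient one in $\Delta_T$, and it dominates $P$. Thus $\alpha_{P,T}\le0$, and $a(P,W^\nu,\Delta_W)\le0$ by Lemma \ref{lem:adjunction}(2).

Proposition \ref{prop:nklt} now shows that $N_2\nu^*D$ is Cartier. Let $x\in W$. If $W$ is the minimal lc center through $x$, then $N_2D$ is Cartier at $x$ by Lemma \ref{lem:restrictindex}. Otherwise $D$ is Cartier at $x$ by assumption.
\end{proof}

\section{Zero-dimensional lc centers}\label{sec:point}

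\subsection{A gap for log discrepancies}
If the minimal lc center is a point and the coefficients satisfy the DCC, then the hypothesis on log discrepancies in Theorem \ref{thm:propagation} follows from the hypothesis on the length.

\begin{prop}\label{prop:gap}
Let $d$ be a positive integer, $\epsilon>0$, and $\Gamma\subseteq[0,1]$ a DCC set. Then there is $\delta>0$, depending only on $d,\epsilon$ and $\Gamma$, with the following property.

Assume that $(X,B)$ is an lc Fano pair of dimension $d$ with coefficients in $\Gamma$, that $\ell(X,B)\ge\epsilon$, and that a point $z$ is an lc center. Then $(X,B)$ is strictly $\delta$-lc.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{HMX14}, we may choose $0<\delta\le\min\{\frac12,\frac\epsilon{4d}\}$ such that no lc threshold of a prime divisor, with respect to a $d$-dimensional lc pair with coefficients in $\Gamma$, lies in $(1-\delta,1)$. Suppose that $a:=a(E,X,B)\in(0,\delta)$ for some $E$.

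We first construct a projective birational morphism $f:Y\to X$ such that $E$ is a divisor on $Y$ and $-E$ is $f$-ample. For this construction only, we may perturb $B$ to a rational boundary, keeping the pair lc and $0<a<\frac12$. Take a $\Qq$-factorial dlt modification, extract $E$ by \cite[Corollary 1.4.3]{BCHM10}, and take a $\Qq$-factorial dlt modification again. This gives a crepant model $(Y',B')$ containing $E$. By \cite[Theorem 1.1]{Bir12}, the divisor $K_{Y'}+B'-\frac12E\sim_{\Qq,X}-\frac12E$ has a good minimal model over $X$. Let $Y$ be its ample model. By the negativity lemma, $E$ is not contracted.

Since $-E$ is $f$-ample, $E$ contains $\Exc(f)$ and $E=f^{-1}(f(E))$ as sets. Returning to the original $B$, write
$$K_Y+B_Y=f^*(K_X+B)=-f^*H.$$
The coefficient of $E$ in $B_Y$ is $1-a$, and all other coefficients lie in $\Gamma$. By the choice of $\delta$, the pair $(Y,B_Y+aE)$ is lc. So $E$ contains no lc center of $(Y,B_Y)$, and therefore $z\notin f(E)$.

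The divisor $K_Y+B_Y-\frac12E$ is $f$-ample, so its negative extremal rays are not contracted by $f$. Each contains a curve $C$ with $(K_Y+B_Y-\frac12E)\cdot C\ge-2d$, and $f^*H\cdot C\ge\epsilon$. By the cone theorem,
$$K_Y+B_Y-\tfrac12E+\tfrac{2d}\epsilon f^*H$$
is nef. Hence $f^*H-\frac\epsilon{4d}E$ is nef. Also $f^*H-\eta E$ is ample for $0<\eta\ll1$. As $0<a<\frac\epsilon{4d}$, the divisor $f^*H-aE$ is ample.

Thus $(Y,B_Y+aE)$ is an lc Fano pair. It has the two disjoint lc centers $E$ and $f^{-1}(z)$, a contradiction.
\end{proof}

\subsection{The index at the center}
We use the following index theorem. It is proved in \cite{OAI26} in dimension at least four; for lower dimensions see \cite{JL21,Xu19}.

\begin{thm}\label{thm:slcindex}
Let $n$ be a positive integer and $\Gamma\subseteq[0,1]\cap\Qq$ a finite set. There is a positive integer $I$ such that $I(K_S+B_S)\sim0$ for every connected projective slc pair $(S,B_S)$ of dimension $n$ with coefficients in $\Gamma$ and $K_S+B_S\sim_\Qq0$.
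\end{thm}

The passage to the local statement is a known argument that goes back to Fujino \cite{Fuj01}. We recall it.

\begin{lem}\label{lem:localindex}
Let $d$ be a positive integer and $\Gamma\subseteq[0,1]\cap\Qq$ a finite set. There is a positive integer $I$ with the following property. If $(X,B)$ is lc of dimension $d$ with coefficients in $\Gamma$, and a point $z$ is an lc center, then $I(K_X+B)$ is Cartier at $z$.
\end{lem}

\begin{proof}
We may assume that $d\ge2$. Take a $\Qq$-factorial dlt modification $f:(Y,B_Y)\to(X,B)$ with at least one divisor mapping to $z$. Let $S\le\lf B_Y\rf$ be the sum of all such divisors. Run a $(K_Y+B_Y-S)$-MMP over $X$, using \cite[Theorem 1.1]{Bir12}. We may then assume that $Y$ is $\Qq$-factorial and klt, that $(Y,B_Y)$ is lc, and that $-S\ne0$ is nef over $X$. So $S=f^{-1}(z)$ as sets.

The divisor $S$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Adjunction gives a connected slc pair $(S,B_S)$ with $K_S+B_S\sim_\Qq0$. Its coefficients lie in a fixed DCC set of rational numbers, hence in a fixed finite set by \cite[Theorem 1.5]{HMX14}. By Theorem \ref{thm:slcindex}, there is a uniform even integer $I$ such that $IB$ is integral and $I(K_S+B_S)$ has a nowhere vanishing section $\theta$.

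Let $\tilde X\to X$ be the index one cover of $I(K_X+B)$ at $z$, with cyclic group $G$. Let $\tilde Y$ be the normalization of $Y$ in $\Cc(\tilde X)$, and $\tilde S$ the preimage of $S$. The cover $\tilde Y\to Y$ is \'etale in codimension one, so $\tilde Y$ is klt. As above, $\tilde S$ carries an slc pair $(\tilde S,B_{\tilde S})$. It is connected, being the fiber over the unique point above $z$.

The tautological generator of $I(K_{\tilde X}+\tilde B)$ transforms by a faithful character of $G$. Its residue is a nowhere vanishing section of $I(K_{\tilde S}+B_{\tilde S})$ with the same character. Since $H^0(\tilde S,\Oo_{\tilde S})=\Cc$, this residue is a multiple of the pullback of $\theta$, which is invariant. So $G$ is trivial.
\end{proof}

\begin{rem}
If $X$ is klt near $z$, then Theorem \ref{thm:slcindex} is not needed. By \cite[Theorem 1.8]{Bir19}, the pair $(X,B)$ has a complement $B^+\ge B$ of bounded index near $z$. As $z$ is an lc center, $B^+=B$ near $z$.
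\end{rem}

\section{ACC for lengths}\label{sec:ACC}

\subsection{Proof of Theorem \ref{thm:index}}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $z$ be a zero-dimensional lc center. It is the minimal lc center. By Proposition \ref{prop:gap}, the pair is strictly $\delta$-lc for a uniform $\delta$. By Lemma \ref{lem:localindex}, there is a uniform $I$ such that $I(K_X+B)$ is a Weil divisor that is Cartier at $z$. Now apply Theorem \ref{thm:propagation}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ACC}}

\begin{proof}[Proof of Theorem \ref{thm:ACC}]
An increasing sequence of lengths is bounded below by its first term. So it suffices to prove the ACC under the extra assumption that $\ell(X,B)\ge\epsilon$ for a fixed $\epsilon>0$. All constants below depend only on $d,c,\Gamma$ and $\epsilon$.

We have $\ell(X,B^+)\ge c\epsilon$. So $(X,B^+)$ is strictly $\delta$-lc by Proposition \ref{prop:gap}. Let $z$ be its zero-dimensional lc center. Let $B'\le B^+$ consist of the components through $z$, with their coefficients.

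If $P$ is a component of $B'$ with coefficient $b$, then $b$ is the lc threshold of $P$ with respect to $(X,B^+-bP)$, because $P$ contains an lc center. By \cite[Theorem 1.1]{HMX14}, the coefficients of $B'$ lie in the intersection of $\Gamma$ with a fixed ACC set. This intersection is finite.

By Theorem \ref{thm:polytope}, we can write $B'=\sum a_iB_i$ with $a_i>0$ and $\sum a_i=1$, where each $(X,B_i)$ is lc with coefficients in a fixed finite set of rational numbers. Log discrepancies are affine functions of the boundary, so $z$ is an lc center of every $(X,B_i)$. Since $X$ has Picard number one, $-(K_X+B')$ is ample, and $-(K_X+B_i)$ is ample for some $i$.

By Lemma \ref{lem:localindex}, there is a uniform $I$ such that $D:=-I(K_X+B_i)$ is a Weil divisor that is Cartier at $z$. By Theorem \ref{thm:propagation} applied to $(X,B^+)$, the divisor $ND$ is Cartier for a uniform $N$.

Let $A$ be an ample generator of the group of Cartier divisors modulo numerical equivalence, and let $C$ be a curve minimizing $A\cdot C$. The cone theorem for $(X,B_i)$ gives $-(K_X+B_i)\cdot C\le2d$. Hence
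$$1\le A\cdot C\le ND\cdot C\le2dNI.$$
Write $-(K_X+B)\equiv rA$. Since $H^1(X,\Oo_X)=0$ by the vanishing theorem for lc pairs \cite{Fuj11}, the number $r$ is the Fano index of $(X,B)$. It lies in a fixed ACC set by Theorem \ref{thm:fanoindex}. Therefore
$$\ell(X,B)=r\,(A\cdot C)$$
lies in a finite union of ACC sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
Let $\gamma$ be the least positive element of $\Gamma$, and write $\Theta=\sum\theta_jP_j$. By \cite[Corollary 18.24]{Kol92}, we have $\sum\theta_j\le d+1$. So $\Theta$ has at most $(d+1)/\gamma$ components. Put $c:=\gamma/(d+1)$. Since $\Theta\equiv-K_X$ and the Picard number is one, $\theta_jP_j+cK_X$ is nef for some $j$.

Put $B^+:=\Theta-\theta_jP_j$. Then $(X,B^+)$ is an lc Fano pair, and it has a zero-dimensional lc center outside $P_j$. Moreover,
$$-(K_X+B^+)+c(K_X+B)\equiv\theta_jP_j+cK_X+cB$$
is nef. So Theorem \ref{thm:ACC} applies.

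If $X$ is toric, add $1$ to $\Gamma$ and let $\Theta$ be the toric boundary. The fan is the face fan of a simplex, so each invariant divisor misses a torus-fixed point.
\end{proof}

\begin{rem}\label{rem:examples}
Let $X=\Pp(1,1,m)$ with $m\ge2$ and coordinates $x_0,x_1,y$.
\begin{enumerate}
\item Let $B=\{x_0x_1=0\}$. The vertex is an lc center, the length is $1$, and the volume of $-(K_X+B)$ is $m$. So the pairs in Theorem \ref{thm:index} are not bounded.
\item Let $B=\{x_1y=0\}$. The point $[1:0:0]$ is an lc center, the length is $\frac1m$, and $K_X+B$ has Cartier index $m$. So Theorem \ref{thm:index} needs the lower bound on the length.
\item Let $B=\{x_0=0\}$. The minimal lc center is a curve, the length is $1+\frac1m$, and $K_X+B$ has Cartier index $m$. So Theorem \ref{thm:index} needs a zero-dimensional lc center.
\end{enumerate}
\end{rem}

\end{document}
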